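# Three-dimensional plastic composites of minimal weight: Exact bound and optimal structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the least weight of a three-dimensional porous composite of von Mises solids that carries a prescribed average stress. The answer is given in closed form for every stress tensor, with no restriction on the geometry. Any number of solids may be used, provided that the lightest one also has the best ratio of strength to weight. The same argument solves the corresponding problem for power-law creep. The lower bound comes from the translation method, strengthened by two inequalities derived from an obstacle problem. When the principal stresses have one sign, the bound is attained by a flat layer next to an assemblage of cylinders, whose cores are filled with hollow spheres. Otherwise laminates are optimal. We also prove that the resulting function is the relaxed integrand of the minimum-weight problem for a loaded body.

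**Keywords:** Optimal plastic design; Multimaterial composites; Translation method; Quasiconvex envelope; Optimal microstructures

## 1. Introduction

**Significance of the problem.** The basic problem of plastic design is to carry a given load with the least weight, without exceeding the yield stress. Good designs develop fine microstructure, so the problem must be relaxed (Kohn and Strang, 1986). The weight of the solid is replaced by the least weight of a composite that carries the local stress.

In antiplane shear, this relaxed weight is a convex envelope. In three dimensions the convex envelope is wrong: it assigns zero weight to any hydrostatic stress. To our knowledge, the correct function has not been found before. We compute it at all stresses (Theorems 1 and 2) and prove that it relaxes the design problem (Theorem 3).

**Background of the research.** For quadratic energies, the three-dimensional problem was solved by Gibiansky and Cherkaev (1987), Kohn and Lipton (1988), and Allaire and Kohn (1993). Its limit of vanishing mass is treated by Babadjian et al. (2023) and Andreakis et al. (2026).

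For nonlinear solids, the standard bounds use a linear comparison composite (Talbot and Willis, 1985; Ponte Castañeda, 1991; Suquet, 1993). In Section 5.2 we show that the resulting bound on the weight of a porous solid is not exact at definite stresses. Plastic solutions for a hollow sphere and a hollow cylinder are classical, see Gurson (1977), and we use them as building blocks. Idiart (2007) conjectured that hollow spheres are extremal under hydrostatic loading. Our subject is the whole stress space, which a design problem requires and in which the optimal geometry changes with the load.

We take our strategy from Cherkaev and Dzierżanowski (2013), who followed Nesi (1995) and Cherkaev (2009) in treating two elastic materials and void in the plane. They supplement the translation method with an inequality on the translator, a sign condition on a determinant, and read the optimal structures from the conditions of equality. In space, such a pointwise condition fails already for conductivity (Briane et al., 2004), and Cherkaev and Gibiansky (2026) use positivity of the optimal fields as a conjecture.

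We replace the pointwise condition by two integral inequalities. The first controls the translator on a family of subsets of the cell. The second shows that concentrating the stress in a stronger solid gives no advantage.

Both rest on partial balayage and its quadrature inequality for subharmonic functions (Sakai, 1982; Gustafsson and Sakai, 1994). Obstacle problems were used by Liu et al. (2007) to construct optimal composites, and by Ouyang et al. (2026) to derive weak-type estimates from $L^2$ estimates. Our first inequality is also related to the planar $|E|\log(1/|E|)$ estimate of Astala (1994) and Eremenko and Hamilton (1995).

## 2. Problem setting

### 2.1. Notation

The periodicity cell $Y\subset\mathbb R^3$ is a unit cube of arbitrary orientation, regarded as a torus. Tensors are symmetric, and their eigenvalues are numbered in increasing order. For a stress $\sigma$ with deviator $\sigma'$, and a strain rate $A$, set
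$$\sigma_{\rm eq}=\sqrt{3/2}\,|\sigma'|,\qquad \varepsilon(A)=\sqrt{2/3}\,|A|.$$
Then $\sigma:A\le\sigma_{\rm eq}\,\varepsilon(A)$ whenever $\operatorname{tr}A=0$.

A periodic field $\sigma\in L^2(Y)$ is *admissible for* $\Sigma$ if $\operatorname{div}\sigma=0$ and $\int_Y\sigma=\Sigma$.

### 2.2. Composites of minimal cost

**The cost.** Void is free and carries no stress. A unit volume of solid working at equivalent stress $t$ costs $\psi(t)$. We therefore put
$$W(0)=0,\qquad W(\sigma)=\psi(\sigma_{\rm eq})\quad(\sigma\ne0),$$
and seek
$$W_*(\Sigma)=\inf\Big\{\int_YW(\sigma)\ :\ \sigma\text{ admissible for }\Sigma\Big\}.$$
We assume that $\psi:[0,\infty)\to[0,\infty]$ is nondecreasing and that
$$\psi(1)=1,\qquad \psi(t)\ge t\ \text{ for all }t,\qquad t\mapsto\psi(\sqrt t)\ \text{ is convex on }[0,1].\tag{1}$$
The first two conditions fix the units so that $t=1$ is the most economical stress level. There are two main examples.

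* **Plastic design.** Finitely many solids have yield stresses $k_i$ and specific weights $c_i$, with $k_1=c_1=1$ and $c_i\ge\max(1,k_i)$. Here $\psi(t)=\min\{c_i:k_i\ge t\}$, with $\min\emptyset=\infty$. The case of a single solid is included.
* **Power-law creep.** After scaling, the sum of weight and stress potential is $\psi(t)=(n+t^{n+1})/(n+1)$, with $n\ge1$.

Let $\bar\psi$ be the convex hull of $\psi$, that is, the infimum of $\theta\psi(t_1)+(1-\theta)\psi(t_2)$ over convex combinations $\theta t_1+(1-\theta)t_2=t$. By (1), $\psi$ is convex and continuous on $[0,1]$, with slopes in $[0,1]$. Its extension by $t$ for $t>1$ is a convex minorant of $\psi$. Hence $\bar\psi=\psi$ on $[0,1]$, and $\bar\psi(t)\ge t$ everywhere.

For $\varepsilon\ge0$ define
$$w(\varepsilon)=\max_{0\le t\le1}\big(t\varepsilon-\psi(t)\big).$$
This function is convex and nondecreasing, and
$$\varepsilon-1\le w(\varepsilon)\le\varepsilon,\qquad w(0)=-\psi(0),\qquad w(1)=0.\tag{2}$$
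Moreover, $w(\sqrt G)$ is concave in $G$, because it is the maximum over $t\in[0,1]$ of the jointly concave function $\sqrt{Gt}-\psi(\sqrt t)$. The two convexity properties together imply that $w$ is $C^1$ on $(0,\infty)$.

**The extremal profile.** Let $D$ be a tensor with $T=\operatorname{tr}D\ge0$. For $0<s\le1$ set
$$\alpha(s)=\frac1{\sqrt3}\max\Big(\frac Ts,\,2D_2+D_3\Big),\qquad \beta(s)=\max\Big(\frac T{3s},\,D_3\Big),\qquad \varepsilon_D(s)=\sqrt{\alpha^2+\beta^2}.\tag{3}$$
If $T=0$, then $\varepsilon_D\equiv\varepsilon(D)$. For $T<0$ put $\varepsilon_D=\varepsilon_{-D}$. The profile is continuous in $(D,s)$, nonincreasing in $s$, and bounded below by a positive multiple of $|D|$. For $T>0$ it changes form at
$$s_1=\frac T{2D_2+D_3},\qquad s_2=\frac T{3D_3},\qquad 0<s_2\le s_1\le1.$$
For a porosity $f\in(0,1)$ define
$$H_f(D)=\int_f^1w(\varepsilon_D(s))\,ds,\qquad H_f^*(\Sigma)=\sup_D\big(\Sigma:D-H_f(D)\big).$$

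**Theorem 1.** *Under assumption (1), for every $\Sigma$,*
$$W_*(\Sigma)=R(\Sigma):=\min\Big\{\bar\psi(\Sigma_{\rm eq}),\ \inf_{0<f<1}H_f^*(\Sigma)\Big\}.$$

Testing with traceless $D$ parallel to $\Sigma'$ and using (2) shows that
$$R(\Sigma)\ge\Sigma_{\rm eq}\ \text{ always},\qquad R(\Sigma)=\bar\psi(\Sigma_{\rm eq})\ \text{ if }\Sigma_{\rm eq}\ge1.\tag{4}$$

**Regions of optimality.** Since $R(-\Sigma)=R(\Sigma)$, we may assume $\Sigma_3\ge0$. Put
$$X=\tfrac{\sqrt3}2(\Sigma_2-\Sigma_1),\qquad Z=\Sigma_3-\tfrac12(\Sigma_1+\Sigma_2),$$
so that $\Sigma_{\rm eq}^2=X^2+Z^2$. For $\Sigma_{\rm eq}<1$ put also
$$N=\sqrt{1-X^2+3Z^2},\qquad \Lambda=\frac{N+\sqrt3Z}{1+X},\qquad b(q)=\cosh q+X\sinh q.$$

**Theorem 2.** *In plastic design, the minimal weight is given by the following table. In regions I–III it is assumed that $\Sigma_{\rm eq}<1$.*

| Region | Condition | $W_*(\Sigma)$ | Optimal structure |
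|---|---|---|---|
| I | $\Sigma_1\le0\le\Sigma_3$ | $\Sigma_{\rm eq}$ | rank-two laminate |
| II | $0<\sqrt3\,\Sigma_1\le\log\Lambda$ | $1-b+\sqrt{b^2-1+\Sigma_{\rm eq}^2}$, with $b=b(\sqrt3\,\Sigma_1)$ | layer and hollow cylinders |
| III | $\sqrt3\,\Sigma_1>\log\Lambda$ | $1-(N-2Z)\,\Lambda^{\sqrt3/2}\,e^{-3\Sigma_1/2}$ | layer, cylinders and hollow spheres |
| IV | $\Sigma_{\rm eq}\ge1$ | $\bar\psi(\Sigma_{\rm eq})$ | laminate of two solids |

## 3. Lower bound on the cost: Sufficient optimality condition

We test the equilibrium equation with a strain rate adapted to the given structure. Section 3.1 provides the auxiliary sets, Section 3.2 proves the two inequalities, and Section 3.3 combines them.

### 3.1. Sweeping of a density

The following is a periodic form of partial balayage.

**Lemma 1.** *Let $\nu\in L^2(Y)$ take values in $\{0\}\cup[1,\infty)$, with $0<\int\nu<1$. There is a continuous periodic function $u\ge0$ in $H^2(Y)$ such that*
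$$\Delta u=\chi_\Omega-\nu,\qquad \Omega=\{u>0\}\cup\{\nu>0\}.$$
*In particular, $|\Omega|=\int\nu$, and $\nabla^2u=0$ a.e. outside $\Omega$.*

*Proof.* For $0<\delta\le1$ let $\theta_\delta(r)=\min(1,r_+/\delta)$, and let $\Theta_\delta$ be its primitive vanishing at $0$. Since $\Theta_\delta(r)\ge r_+-1$ and $0<\int\nu<1$, the convex functional
$$\int_Y\Big(\tfrac12|\nabla u|^2+\Theta_\delta(u)-\nu u\Big)$$
is coercive on $H^1(Y)$, uniformly in $\delta$. Its minimizers satisfy $\Delta u_\delta=\theta_\delta(u_\delta)-\nu$, so they are bounded in $H^2$. Testing with the negative part gives $\int|\nabla u_\delta^-|^2=-\int\nu u_\delta^-$, whence $u_\delta\ge0$.

Along a subsequence, $u_\delta\to u$ uniformly and weakly in $H^2$, and $\theta_\delta(u_\delta)\rightharpoonup\theta$ with $0\le\theta\le1$. Then $\Delta u=\theta-\nu$, and $\theta=1$ on $\{u>0\}$.

The derivatives of a Sobolev function vanish a.e. on its level sets. Applying this twice gives $\nabla^2u=0$ a.e. on $\{u=0\}$. There $\theta=\nu$, and the ranges of $\theta$ and $\nu$ force $\theta=\chi_{\{\nu>0\}}$. ∎

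### 3.2. The trial field and two additional inequalities

Let $E\subset Y$ be measurable, with $|E|=f\in(0,1)$. The *trial field* for $E$ and $D$ is
$$A=D+\nabla^2\varphi,\qquad \Delta\varphi=T(\chi_E/f-1),\qquad\varphi\in H^2(Y).$$
It is traceless outside $E$. For every $\sigma$ admissible for $\Sigma$, we have $\int\sigma:A=\Sigma:D$.

**Lemma 2.** *If $w$ is nondecreasing and $w(\sqrt{\cdot}\,)$ is concave, then*
$$\int_{Y\setminus E}w(\varepsilon(A))\le\int_f^1w(\varepsilon_D(s))\,ds.\tag{5}$$

*Proof.* If $T=0$, then $A=D$ and equality holds. By a change of sign we may assume $T>0$.

*Step 1: localizing the translator.* Fix $s\in(f,1)$ and apply Lemma 1 to $\nu=(s/f)\chi_E$. This gives $u$ and a set $\Omega\supset E$ of measure $s$. Put
$$\varphi_s=\varphi+(T/s)u,\qquad A_s=D+\nabla^2\varphi_s.$$
Then $\operatorname{tr}A_s=T\chi_\Omega/s$, and $A_s=A$ a.e. outside $\Omega$.

The translator $Q(A)=(\operatorname{tr}A)^2-|A|^2$ satisfies $\int Q(A_s)=Q(D)$, because $\int(\Delta\varphi_s)^2=\int|\nabla^2\varphi_s|^2$. Let $B$ be the mean of $A_s$ over $\Omega$. Jensen's inequality gives
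$$\int_{Y\setminus\Omega}|A|^2=\int_\Omega Q(A_s)-Q(D)\le\frac{T^2}s-s|B|^2-Q(D).\tag{6}$$

*Step 2: restricting the mean.* We have $\operatorname{tr}B=T/s$. In the principal axes of $D$,
$$B_{ii}-D_i=\frac1T\int\Delta\varphi_s\,\partial_i^2\varphi_s=\frac1T\int|\nabla\partial_i\varphi_s|^2\ge0.$$
Define
$$C(s)=\begin{cases}\operatorname{diag}\big(T/s-D_2-D_3,\ D_2,\ D_3\big),&s_1\le s\le1,\\ \operatorname{diag}\big(\tfrac12(T/s-D_3),\ \tfrac12(T/s-D_3),\ D_3\big),&s_2\le s\le s_1,\\ \dfrac{T}{3s}\,I,&s\le s_2.\end{cases}$$
This tensor has trace $T/s$, its smallest entry is $C_1$, and $C_i=D_i$ whenever $C_i>C_1$. Therefore
$$|B|^2-|C|^2\ge2\sum_iC_i(B_{ii}-C_i)=2\sum_i(C_i-C_1)(B_{ii}-C_i)\ge0.$$
So the right side of (6) is at most $U(s)=sQ(C(s))-Q(D)$.

The function $U$ is continuous and $U(1)=0$. In the three ranges above, $-U'$ equals respectively
$$2(D_2^2+D_2D_3+D_3^2),\qquad \frac{T^2}{2s^2}+\frac32D_3^2,\qquad\frac{2T^2}{3s^2}.$$
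In each case this is $\frac32\varepsilon_D(s)^2$. Hence
$$\int_{Y\setminus\Omega}\varepsilon(A)^2\le\int_s^1\varepsilon_D^2.\tag{7}$$

*Step 3: majorization.* We use the classical argument of Hardy, Littlewood and Pólya. Let $G$ be the nonincreasing rearrangement of $\varepsilon(A)^2|_{Y\setminus E}$ on $(f,1)$. The integral $\int_s^1G$ is the least integral of $\varepsilon(A)^2$ over a subset of $Y\setminus E$ of measure $1-s$. Thus (7) gives
$$\int_s^1(G-\varepsilon_D^2)\le0\qquad\text{for all }s\in[f,1],$$
the endpoints following by continuity.

Let $\Phi=w(\sqrt\cdot\,)$, and let $m(s)$ be the right derivative of $\Phi$ at $\varepsilon_D(s)^2$. The function $m$ is nonnegative, bounded and nondecreasing. Each nonempty set $\{m>\lambda\}$ is therefore an interval ending at $1$. By concavity,
$$\int_f^1\big(\Phi(G)-\Phi(\varepsilon_D^2)\big)\le\int_f^1m\,(G-\varepsilon_D^2)=\int_0^\infty\!\!\int_{\{m>\lambda\}}(G-\varepsilon_D^2)\,ds\,d\lambda\le0.\qquad∎$$

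The weight $m(s)$ acts as a translation parameter that varies through the solid. The classical method allows only a constant one.

**Lemma 3.** *Let $\nu,u,\Omega$ be as in Lemma 1, and let $A$ be a trial field for $E=Y\setminus\Omega$. Then*
$$\int_\Omega(\nu-1)\,\varepsilon(A)\le0.\tag{8}$$

*Proof.* We must show that $\int|A|\,\Delta u\ge0$. In this proof, a subscript $\delta$ denotes mollification at scale $\delta$. Put $\kappa=T\chi_E/f$. Then $\Delta A_\delta=\nabla^2\kappa_\delta$, and
$$|\nabla^2\kappa_\delta(y)|\le c\,\delta^{-5}\int_{|z|<\delta}|\kappa(y-z)-\kappa(y)|\,dz.$$
Since $u=0$ on $E$, the field $\nabla^2\kappa_\delta$ vanishes outside the $\delta$-neighbourhood of $\{u=0\}$.

Suppose $u(y_0)=0$. Since $\Delta u\le1$, the function $u-|y-y_0|^2/6$ is superharmonic. The mean of $u$ over the ball of radius $2\delta$ about $y_0$ is thus at most $c\delta^2$. As $u\ge0$, it follows that $u_\delta\le c\delta^2$ within distance $\delta$ of $y_0$. Consequently
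$$\int u_\delta|\Delta A_\delta|\le c\sup_{|z|<\delta}\|\kappa(\cdot-z)-\kappa\|_{L^1}\longrightarrow0.$$
Convexity of the norm gives $\Delta|A_\delta|\ge-|\Delta A_\delta|$ in distributions. Hence $\int|A_\delta|\,\Delta u_\delta\ge-\int u_\delta|\Delta A_\delta|$. Both factors on the left converge in $L^2$, and the claim follows. ∎

### 3.3. Calculation of the bound

Let $\sigma$ be admissible for $\Sigma$, with finite cost. We show that $\int W(\sigma)\ge R(\Sigma)$.

Suppose first that $\Sigma_{\rm eq}\ge1$. The function equal to $t$ on $[0,1]$ and to $\bar\psi(t)$ beyond is convex and nondecreasing. Evaluated at $\sigma_{\rm eq}$, it lies below $W(\sigma)$, so Jensen's inequality proves the claim.

Now let $\Sigma_{\rm eq}<1$. The case $\sigma\equiv0$ is trivial, because $H_f^*(0)=(1-f)\psi(0)$ gives $R(0)=0$. Otherwise define
$$\nu=\chi_{\{\sigma\ne0\}}\max(1,\sigma_{\rm eq}).$$

**Case $\int\nu\ge1$.** Let $\lambda\in[0,1]$ be a slope of $\psi$ at $\Sigma_{\rm eq}$. Pointwise,
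$$W(\sigma)\ge\lambda\sigma_{\rm eq}-\nu\,w(\lambda).$$
This is trivial for $\sigma=0$, and it follows from the definition of $w$ for $\sigma_{\rm eq}\le1$. For $\sigma_{\rm eq}>1$ it follows from $\psi(t)\ge t$ and $w(\lambda)\ge\lambda-1$. Since $w(\lambda)\le0$, integration gives
$$\int W(\sigma)\ge\lambda\Sigma_{\rm eq}-w(\lambda)=\psi(\Sigma_{\rm eq})\ge R(\Sigma).$$

**Case $\int\nu<1$.** Take $\Omega$ from Lemma 1, and put $E=Y\setminus\Omega$ and $f=|E|$. The stress vanishes on $E$. For any $D$, let $A$ be the trial field for $E$ and $D$, and write $\varepsilon=\varepsilon(A)$. On $\Omega$ we have $\operatorname{tr}A=0$, and
$$\sigma:A-W(\sigma)\le w(\varepsilon)+(\nu-1)(\varepsilon-1).\tag{9}$$
Indeed, where $\nu=1$ this follows from the definition of $w$. Where $\nu=0$ or $\nu>1$, the left side is at most $\nu(\varepsilon-1)$, and $w(\varepsilon)\ge\varepsilon-1$.

Integrate (9) over $\Omega$. By (5), (8) and $\int_\Omega(\nu-1)=0$,
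$$\Sigma:D-\int W(\sigma)\le H_f(D).$$
The number $f$ does not depend on $D$, so $\int W(\sigma)\ge H_f^*(\Sigma)$. This proves $W_*\ge R$.

### 3.4. Requirements for optimal stress fields

Suppose that the points of $Y$ carry a label $s$, uniformly distributed in $(0,1)$. Suppose also that, for some $D\neq0$, a field admissible for $\Sigma$ satisfies
$$\sigma=0\ \text{ for }s<f,\qquad \sigma_{\rm eq}=\tau(s):=w'(\varepsilon_D(s))\ \text{ for }s>f,\qquad\Sigma:D=\int_f^1\tau\,\varepsilon_D\,ds.\tag{10}$$
Since $\psi(\tau)=\tau\varepsilon_D-w(\varepsilon_D)$, its cost is at most $\Sigma:D-H_f(D)\le H_f^*(\Sigma)$. Thus (10) is sufficient for reaching the bound at porosity $f$.

The tensor $C(s)$ suggests the geometry. It varies in one direction for $s>s_1$, in two for $s_2<s<s_1$, and in three for $s<s_2$. We therefore take the level sets of $s$ to be planes, cylinders and spheres.

## 4. Optimal microstructures

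We now prove $W_*\le R$. Sections 4.1–4.3 apply to every $\psi$ satisfying (1). All the fields constructed are bounded.

### 4.1. Laminates

**Region IV.** Write $\Sigma_{\rm eq}=\theta t_1+(1-\theta)t_2$. In the principal axes of $\Sigma$, take layers normal to $e_1$, with fractions $\theta$ and $1-\theta$ and stresses
$$\Sigma+(t_j/\Sigma_{\rm eq}-1)(\Sigma-\Sigma_1I),\qquad j=1,2.$$
The tractions agree, the mean is $\Sigma$, and the equivalent stresses are $t_1$ and $t_2$. Hence $W_*(\Sigma)\le\bar\psi(\Sigma_{\rm eq})$. For $\Sigma_{\rm eq}<1$, the constant field gives the same inequality.

**Region I.** Let $\Sigma\ne0$, and fix $m\in(\Sigma_{\rm eq},1)$. Put
$$S=\frac\Sigma m,\qquad M=S+(\Sigma_1-S_1)I,\qquad L=S-S_3I,\qquad\gamma=\frac{-m\Sigma_1}{\Sigma_3-\Sigma_1},\qquad\theta=\frac{m-\gamma}{1-\gamma}.$$
Then $0\le\gamma\le m$ and $M_{\rm eq}=L_{\rm eq}<1$. Also
$$Me_1=\gamma Le_1,\qquad Le_3=0,\qquad\theta M+(1-\theta)\gamma L=\Sigma.$$

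Let $g$ be $1$-periodic with $g''=\chi_{(0,\gamma)}-\gamma$ on $(0,1)$. Let $\eta(y_1)\in C_c^\infty(\theta,1)$ satisfy $0\le\eta\le1$. Set $\sigma=M$ for $0<y_1<\theta$. For $\theta<y_1<1$ and an integer $n$, set
$$\sigma=\big(\gamma+\eta\,g''(ny_3)\big)L-\frac{L_1}n\,\eta'g'(ny_3)\,(e_1\otimes e_3+e_3\otimes e_1)+\frac{L_1}{n^2}\,\eta''g(ny_3)\,e_3\otimes e_3.$$
This field is admissible for $\Sigma$, and $\sigma_{\rm eq}\le1$ for large $n$. If $\eta=1$ on most of $(\theta,1)$, it vanishes on a set of measure close to $(1-\theta)(1-\gamma)=1-m$.

Letting $m\downarrow\Sigma_{\rm eq}$ gives $W_*(\Sigma)\le\Sigma_{\rm eq}$. By (4) and Section 3.3, $W_*=R=\Sigma_{\rm eq}$ in region I.

### 4.2. The layer–cylinder–sphere assemblage

Fix $f$, and fix $D$ with $T>0$. Align $Y$ with the principal axes of $D$, and put $r_j=\max(f,s_j)$. With $\tau$ as in (10), define on $(f,1)$
$$(\xi,\zeta)=\frac{\tau}{\varepsilon_D}(\alpha,\beta),\qquad h=\frac{2\xi}{\sqrt3},\qquad l=\zeta+\frac\xi{\sqrt3}.$$
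A stress with principal values $p,\ p+h,\ p+l$ has equivalent stress $\tau$. Moreover $0\le\xi\le\sqrt3\,\zeta$. On $(f,r_2)$ we have $\xi=\sqrt3\,\zeta$, and so $h=l$.

Let $p$ be the continuous function with $p(f)=0$ and
$$p'=\frac{2h}{3s}\ \text{ on }(f,r_2),\qquad p'=\frac h{2s}\ \text{ on }(r_2,r_1),\qquad p'=0\ \text{ on }(r_1,1).\tag{11}$$

**Outline of the construction.** We nest assemblages of the kind introduced by Hashin (1962).

1. *Layer.* For $y_1\in(r_1,1)$ put $s=y_1$ and $\sigma=\operatorname{diag}(p,p+h,p+l)$. In the remaining slab put $\sigma=p(r_1)I$.

2. *Cylinders.* Fill the slab, up to a null set, with disjoint circular cylinders parallel to $e_3$. In a cylinder of radius $\varrho_0$, label the points at distance $\varrho$ from the axis by $s=r_1(\varrho/\varrho_0)^2$. For $s>r_2$, replace the stress by the one with radial, hoop and axial components $p,\ p+h,\ p+l$. In the core $s<r_2$, replace it by $p(r_2)I$.

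3. *Spheres.* Fill the cores, up to a null set, with disjoint balls. In a ball of radius $\varrho_0$, relabel the points at distance $\varrho$ from the centre by $s=r_2(\varrho/\varrho_0)^3$. For $s>f$, take radial stress $p$ and tangential stresses $p+h$. For $s<f$, take $\sigma=0$.

The final label is uniformly distributed. Equations (11) are the radial equilibrium equations of the spheres and cylinders, and the tractions match on every interface. Each replacement therefore adds a divergence-free field supported in one cylinder or ball. Within each step these fields are uniformly bounded and have disjoint supports, so their sum converges in $L^2$. Thus $\operatorname{div}\sigma=0$.

**Average stress.** A replacement in a ball does not change the mean. A replacement in a cylinder changes only its $33$ entry. The mean $\Sigma^D$ is therefore diagonal, with
$$\Sigma^D_1=p(1),\qquad X=\int_{r_1}^1\xi\,ds,\qquad Z=\int_{r_2}^1\zeta\,ds.\tag{12}$$
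Its entries are nonnegative and in increasing order, since $0\le X\le\sqrt3Z$. Comparing (3) with (11) on each of the three intervals gives
$$\Sigma^D:D=Tp(1)+\frac{2D_2+D_3}{\sqrt3}\,X+D_3Z=\int_f^1(\xi\alpha+\zeta\beta)\,ds=\int_f^1\tau\,\varepsilon_D\,ds.$$
Hence the assemblage satisfies (10).

### 4.3. Optimality at every definite stress

It remains to show that these assemblages produce all the stresses that are needed.

**Lemma 4.** *Let $\Sigma$ be positive definite, and suppose that $D\ne0$ maximizes $\Sigma:D-H_f(D)$. Then $T>0$ and $\Sigma=\Sigma^D$. The same holds if $w(\varepsilon)$ is replaced throughout by $\lambda\varepsilon$, with $\lambda>0$.*

*Proof.* Suppose that $T=0$. Put $P=e_1\otimes e_1$ if $D_1<D_2$, and $P=\frac12(e_1\otimes e_1+e_2\otimes e_2)$ if $D_1=D_2$. Replace $D$ by $D+\delta P$, with small $\delta>0$. In the first case, (3) is unchanged on $[f,1]$. In the second, $\beta=D_3>0$ is unchanged, and $\alpha$ changes from $0$ to $\delta/(\sqrt3s)$. Thus $H_f$ changes by $O(\delta^2)$, while $\Sigma:P>0$. This contradicts maximality.

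Suppose that $T>0$. Let $\sigma$ be the stress of Section 4.2, with pore set $E$. For any $\tilde D$, let $\tilde A$ be the trial field for $E$ and $\tilde D$. By convexity of $w$, Lemma 2 and (10),
$$\Sigma^D:\tilde D\le\int_{Y\setminus E}\tau\,\varepsilon(\tilde A)\le\int_{Y\setminus E}\big(w(\varepsilon(\tilde A))+\tau\varepsilon_D-w(\varepsilon_D)\big)\le H_f(\tilde D)+\Sigma^D:D-H_f(D).$$
So both $\Sigma$ and $\Sigma^D$ are subgradients of $H_f$ at $D$. They coincide if $H_f$ is differentiable there.

For $s>s_1$, for $s_2<s<s_1$, and for $s<s_2$, the value $\varepsilon_D(s)^2$ is respectively
$$\tfrac23\big(|D|^2+T^2-2TD_1\big),\qquad D_3^2+\frac{T^2}{3s^2},\qquad\frac{4T^2}{9s^2}.$$
The first range is nonempty only if $D_1$ is a simple eigenvalue, and the second only if $D_3$ is simple. Hence $\varepsilon_D(s)$ is differentiable at $D$ for $s\ne s_1,s_2$. It is locally Lipschitz in $D$, uniformly for $s\ge f$. Dominated convergence shows that $H_f$ is differentiable at $D$.

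Finally, $T<0$ would give $-\Sigma=\Sigma^{-D}\ge0$ by the same argument, which is impossible. ∎

**Proof of Theorem 1.** By Section 4.1 and a change of sign, it remains to prove $W_*(\Sigma)\le H_f^*(\Sigma)$ when $\Sigma$ is positive definite and $H_f^*(\Sigma)<\infty$. Put
$$\pi_f(D)=\int_f^1\varepsilon_D(s)\,ds.$$
By (2) and homogeneity, $\Sigma:D\le\pi_f(D)$ for all $D$. For $0<f'<f$, (2) then gives
$$\Sigma:D-H_{f'}(D)\le1-\int_{f'}^f\varepsilon_D\,ds,\qquad H^*_{f'}(\Sigma)\le H_f^*(\Sigma)+f-f'.$$
The first inequality shows that the supremum defining $H_{f'}^*(\Sigma)$ is attained.

If it is attained at some $D\ne0$, Lemma 4 and Section 3.4 provide an admissible field of cost at most $H_{f'}^*(\Sigma)$.

If it is attained at $D=0$, then $H_{f'}^*(\Sigma)=(1-f')\psi(0)$. Differentiating along rays from $0$ gives
$$0<\lambda:=\max_{D\ne0}\frac{\Sigma:D}{\pi_{f'}(D)}\le w'(0+).$$
The function $\psi$ equals $\psi(0)$ on $[0,w'(0+)]$. Lemma 4 for $\lambda\varepsilon$ provides an assemblage with mean $\Sigma$, porosity $f'$, and $\sigma_{\rm eq}=\lambda$ in the solid. Its cost is $(1-f')\psi(0)$.

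In both cases $W_*(\Sigma)\le H_f^*(\Sigma)+f-f'$. Let $f'\uparrow f$. ∎

### 4.4. Parameters of the optimal plastic structures

**Proof of Theorem 2.** Regions I and IV were treated in Section 4.1. Let $\Sigma$ be positive definite, with $\Sigma_{\rm eq}<1$.

In plastic design $w(\varepsilon)=\varepsilon-1$. Thus $H_f^*(\Sigma)=1-f$ if
$$\Sigma:D\le\pi_f(D)\quad\text{for all }D,\tag{13}$$
and $H_f^*(\Sigma)=\infty$ otherwise.

Let $|D|=1$ and $f\downarrow0$. Then $\pi_f(D)$ increases to $\infty$ if $T\neq0$, and to $\varepsilon(D)>\Sigma:D$ if $T=0$. By compactness, (13) holds for small $f$. It fails for $f$ near $1$.

Take the largest $f$ satisfying (13). Then $W_*(\Sigma)=1-f$, and equality holds in (13) for some $D\ne0$. Lemma 4 gives $\Sigma=\Sigma^D$, with $\tau\equiv1$. In particular, the minimal weight is attained by the assemblage.

To eliminate $D$, write
$$(\xi,\zeta)=(\tanh a,\ 1/\cosh a),\qquad \sinh a(s)=\alpha/\beta\le\sqrt3.$$
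Put $a_j=a(r_j)$ and $q=a_2-a_1\ge0$. On $[r_1,1]$ the function $a$ is constant. On $[r_2,r_1]$ the product $s\sinh a$ is constant, so
$$a'=-\frac{\tanh a}s,\qquad(s\cosh a)'=\frac1{\cosh a}.$$
Equations (11) and (12) become
$$\Sigma_1=\frac23\log\frac{r_2}f+\frac q{\sqrt3},\tag{14}$$
$$X=(1-r_1)\tanh a_1,\qquad Z=\frac{1-r_1}{\cosh a_1}+r_1\cosh a_1-r_2\cosh a_2.$$
Eliminating $r_1$ by $r_1\sinh a_1=r_2\sinh(a_1+q)$ gives
$$X=(1-r_2\cosh q)\tanh a_1-r_2\sinh q,\qquad Z\cosh a_1=1-r_2\cosh q.$$
The addition formulas now yield
$$b(q)-r_2=Z\cosh a_2,\qquad b'(q)=Z\sinh a_2.\tag{15}$$
Note that $b^2-b'^2=1-X^2$, and that $b'$ is strictly increasing. It takes the value $\sqrt3Z$ at $q=\log\Lambda$, where $b=N$.

**Region II: no spheres, $r_2=f$.** By (14), $q=\sqrt3\,\Sigma_1$. Since $\sinh a_2\le\sqrt3$, (15) gives $q\le\log\Lambda$ and
$$f=b-\sqrt{b'^2+Z^2}=b-\sqrt{b^2-1+\Sigma_{\rm eq}^2}.$$

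**Region III: spheres present, $r_2>f$.** Now $\sinh a_2=\sqrt3$. By (15), $q=\log\Lambda$ and $r_2=N-2Z$. Equation (14) gives $\sqrt3\,\Sigma_1>\log\Lambda$ and
$$f=(N-2Z)\,\Lambda^{\sqrt3/2}e^{-3\Sigma_1/2}.$$

The two alternatives lead to complementary conditions on $\Sigma$, so the table follows. ∎

The formulas agree on the common boundaries of regions I–III. They tend to $1$ as $\Sigma_{\rm eq}\uparrow1$, because $\Sigma_{\rm eq}\le R\le1$ in these regions. Hence $R$ is bounded and continuous on $\{\Sigma_{\rm eq}\le k\}$, where $k=\max k_i$.

## 5. Design of a loaded body and remarks

### 5.1. Relaxation of the minimum-weight problem

Consider plastic design in a bounded convex open set $\mathcal O\ni0$. Let the boundary tractions be those of a divergence-free field $\sigma^0$ that is smooth on $\overline{\mathcal O}$ and satisfies $\sigma^0_{\rm eq}<k$ there.

Let $\mathcal S$ be the set of $\sigma\in L^2(\mathcal O)$ for which $\sigma-\sigma^0$, extended by zero, is divergence-free in $\mathbb R^3$. These are the stresses in equilibrium with the load.

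**Theorem 3.** *We have*
$$\inf_{\sigma\in\mathcal S}\int_{\mathcal O}W(\sigma)=\min_{\sigma\in\mathcal S}\int_{\mathcal O}R(\sigma).$$
*Every minimizing sequence of the left side has a subsequence converging weakly in $L^2$ to a minimizer of the right side.*

We use the following case of the lower semicontinuity theorem of Fonseca and Müller (1999). Let $F$ be continuous, with $0\le F\le c(1+|\sigma|^2)$. Suppose that $F(\int_Y\sigma)\le\int_YF(\sigma)$ for all smooth periodic divergence-free $\sigma$. Then $\int_{\mathcal O}F$ is lower semicontinuous along weakly convergent sequences of divergence-free $L^2$ fields.

*Proof.* Clearly $R\le W$. Given $\sigma\in\mathcal S$ with $\sigma_{\rm eq}\le k$, we construct a design of weight at most $\int R(\sigma)$ plus an arbitrarily small error. For symmetric $\Psi$, the field $\operatorname{inc}\Psi=\operatorname{curl}(\operatorname{curl}\Psi)^T$ is symmetric and divergence-free.

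*Step 1: smoothing.* Multiply $\sigma-\sigma^0$ by a factor slightly below $1$. This creates a uniform margin below $k$. Compose the difference with $y\mapsto y/\mu$, where $\mu<1$ is close to $1$, and mollify it. By uniform continuity of $\sigma^0$, a margin remains, and $\int R$ changes arbitrarily little. We may thus assume that $\sigma$ is smooth and $\sup\sigma_{\rm eq}<k$.

*Step 2: locally constant stress.* Near any point $y_0$, write $\sigma=\operatorname{inc}\Psi$ with a smooth Beltrami potential. Let $P$ be the quadratic Taylor polynomial of $\Psi$ at $y_0$. Fix $\delta>0$, and let $\eta_r$ be a rescaled cutoff for the ball of radius $r$, equal to $1$ on the concentric ball of radius $(1-\delta)r$.

The field $\sigma-\operatorname{inc}(\eta_r(\Psi-P))$ equals $\sigma(y_0)$ on the smaller ball and differs from $\sigma$ by $O(r)$. By Vitali's theorem, we may assume that $\sigma$ is constant on finitely many disjoint balls that cover almost all of $\mathcal O$, and still $\sup\sigma_{\rm eq}<k$.

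*Step 3: inserting the microstructure.* Let $\Sigma$ be the stress in one of these balls. Apply Section 4 to $\Sigma/\lambda$, with $\lambda<1$ close to $1$, and multiply the resulting field by $\lambda$. This gives a bounded periodic field $\hat\sigma$, admissible for $\Sigma$, with
$$\hat\sigma_{\rm eq}\le\lambda k,\qquad\int_YW(\hat\sigma)\le R(\Sigma)+\delta.$$
The periodic potential $\Psi=\Delta^{-2}\operatorname{inc}(\hat\sigma-\Sigma)$ satisfies $\operatorname{inc}\Psi=\hat\sigma-\Sigma$. Its second derivatives lie in every $L^p$ with $p<\infty$, so it is $C^1$. For a cutoff $0\le\eta\le1$ in the ball,
$$\Sigma+\operatorname{inc}\big(n^{-2}\eta\,\Psi(n\,\cdot)\big)=(1-\eta)\Sigma+\eta\,\hat\sigma(n\,\cdot)+O(1/n)$$
uniformly. For large $n$, this field has equivalent stress at most $k$. It equals $\hat\sigma(n\,\cdot)$ in the interior of $\{\eta=1\}$. The rest of $\mathcal O$ has arbitrarily small volume, and $W\le\max c_i$ there. The two infima are therefore equal.

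*Step 4: existence.* The Fourier transform of a divergence-free field $\vartheta\in L^2(\mathbb R^3)$ annihilates the frequency vector. Hence $\int(\operatorname{tr}\vartheta)^2\le2\int|\vartheta|^2$, and so $\int|\vartheta|^2\le3\int|\vartheta'|^2$. Taking $\vartheta=\sigma-\sigma^0$ shows that minimizing sequences of either problem are bounded in $L^2$.

Let $R_1$ be the function of Theorem 1 for $\psi_1(t)=\max(1,t)$. It equals $R$ for $\sigma_{\rm eq}\le1$, and $\sigma_{\rm eq}$ otherwise. Steps 2 and 3 also work on the torus for $\psi_1$, with no upper limit on the stress. The inserted fields are then constant or have equivalent stress at most $1$, so the cost stays bounded. With Theorem 1, this gives $R_1(\int_Y\sigma)\le\int_YR_1(\sigma)$ for smooth periodic divergence-free $\sigma$.

Thus $\int R_1$ is weakly lower semicontinuous on $\mathcal S$. The difference $R-R_1=(\bar\psi-\psi_1)(\sigma_{\rm eq})$ is nonnegative, convex and lower semicontinuous. So $\int R$ is weakly lower semicontinuous too, and the remaining assertions follow. ∎

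### 5.2. Comparison with earlier bounds, and cases not covered

For one plastic solid, the linear comparison method replaces $\pi_f(D)$ in (13) by
$$\Big((1-f)\int_f^1\varepsilon_D^2\,ds\Big)^{1/2},$$
even when it is supplied with the exact linear bound. By the Cauchy–Schwarz inequality, this exceeds $\pi_f(D)$ unless $\varepsilon_D$ is constant on $(f,1)$.

In regions II and III, every $D\neq0$ giving equality in (13) has $f<s_1$, since otherwise (12) would give $\Sigma_1=0$. Its profile is therefore not constant, and Theorem 2 strictly improves the comparison bound throughout both regions. As the mean stress grows, that bound allows a porosity of order $\Sigma_1^{-2}$, whereas the true value decays like $e^{-3\Sigma_1/2}$.

The results concern one load case and costs that depend on the von Mises stress. Assumption (1) excludes a set of solids in which a heavier one has a better ratio of strength to weight than the lightest. We do not determine the minimal weight in that case, nor for several loads or other yield criteria.
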